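# An exact Kramers–Heisenberg–thermal profile for the hydrogen Lyman series

Claude

*Autonomous unpublished manuscript*

## Abstract

The damping wings of high column density absorbers depart from the Voigt profile. The Kramers–Heisenberg–thermal (KHT) profile of Lee, Webb & Carswell describes this, but it truncates the sums over atomic states and expands in the Doppler parameter $b$. We remove both approximations. The KHT cross-section is exactly a sum of one Faddeeva function per line, plus the thermal average of a bounded background that does not depend on $b$. For lines up to $n=N$, representing the background by polynomials of degree $K$ gives a proven error of at most $2100(N+1)^7\,2^{-K}$ Thomson cross-sections, independent of $b$. One formula gives the wing asymmetry of every line, with all Raman channels included. The coefficients for Lyman-$\alpha$, $\beta$ and $\gamma$ are $-1.811$, $22.65$ and $79.3$, and the first two correct the values in the astrophysical literature. We also prove that the coefficient grows as a positive constant times $n^3$ towards the Lyman limit.

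**Key words:** atomic processes – line: profiles – methods: analytical – quasars: absorption lines

## 1 Introduction

Column densities of damped Lyman-$\alpha$ systems are measured from line wings, where several atomic levels contribute coherently to the scattering. Lee (2003, 2013) showed that this makes Lyman-$\alpha$ and Lyman-$\beta$ asymmetric. Lee, Webb & Carswell (2020, hereafter LWC) added thermal broadening. Their KHT profile is the one available in VPFIT (Webb, Carswell & Lee 2021).

LWC keep bound levels up to $n=21$, include continuum intermediate states for four final states, and join two expansions at ten Doppler widths from each line. Below 915 Å they revert to the Voigt profile. Their quoted precision of about $10^{-4}$ is an estimate of the expansion error only.

Other work treats the atom at rest. Chang et al. (2015) and McNamara, Fursa & Bray (2018) computed Rayleigh and Raman cross-sections numerically. Rohrmann & Vera Rueda (2022) computed and fitted the Rayleigh part, with damping and fine structure. Kokubo (2024) wrote the undamped channels as explicit sums and integrals over intermediate states. We know of no thermally broadened total cross-section with a proven error, and no formula for the total asymmetry of a general Lyman line.

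This paper has three aims: (i) to reduce the KHT profile exactly to line terms and a background; (ii) to bound the error made in evaluating it; (iii) to find the asymmetry of every line, including its behaviour at the series limit.

Section 2 sums over the intermediate states and Section 3 adds thermal broadening. Section 4 deals with evaluation and precision, Section 5 with the Lyman limit, and Section 6 summarises. The appendices contain two estimates and the arithmetic behind the quoted coefficients.

## 2 The Kramers–Heisenberg cross-section without truncation

Like LWC, we use the non-relativistic dipole model. We work in reduced-mass atomic units, so the Thomson cross-section is $\sigma_T=8\pi\alpha^4/3$ and the results apply to both H and D. The photon energy is $\omega$, and the lines lie at $\omega_n=(1-n^{-2})/2$.

Scattering leaves the atom in a state $ml$, with $l=s$ or $d$, and a photon of energy $\omega'=\omega-\omega_m$. The total cross-section is given by (Sakurai 1967; Kokubo 2024)

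$$W(\omega)\equiv\frac{\omega\,\sigma_{KH}}{\sigma_T}=\sum_{ml:\ \omega_m<\omega}(\omega-\omega_m)\,|M_{ml}|^2, \tag{1}$$

$$M_{ml}=\delta_{m1}-g_l\left[T_{ml}(-\tfrac12+\omega)+T_{ml}(-\tfrac12-\omega')\right], \tag{2}$$

$$T_{ml}(E)=\langle u_{ml}|\,\partial_l\,(\hat H-E)^{-1}|u_{1s}\rangle . \tag{3}$$

Here $g_s=1/3$, $g_d=\sqrt2/3$, $\partial_s=d/dr+1/r$ and $\partial_d=d/dr-2/r$. The $u_{ml}$ are reduced radial functions, with $u_{1s}=2re^{-r}$, and $\hat H=-\frac12 d^2/dr^2+r^{-2}-r^{-1}$ is the $p$-wave Hamiltonian. We write $T^\times$ for the second, crossed, term in the bracket of (2).

### 2.1 Summing the discrete and continuous terms together

Closed forms for (3) are known in atomic physics (Gavrila 1967; Marian 1989). We derive the version we need by the Sturmian method (Hostler 1970; Maquet 1977). Define

$$E=-\frac{\kappa^2}{2},\quad \nu=\frac1\kappa,\quad \beta=\frac1m,\quad \rho=\frac{1-\kappa}{1+\kappa},\quad \eta=\frac{\beta-\kappa}{\beta+\kappa}.$$

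Thus $\nu$ is an effective quantum number, not a frequency.

The functions $\phi_k=(2\kappa r)^2e^{-\kappa r}L_k^3(2\kappa r)$ satisfy $(\hat H-E)\phi_k=\kappa(k+2-\nu)\phi_k/r$. Their generating function is

$$\sum_{k\ge0}t^k\phi_k=\frac{4\kappa^2r^2e^{-sr}}{(1-t)^4},\qquad s=\kappa\,\frac{1+t}{1-t}. \tag{4}$$

At $t=\rho$ we have $s=1$, so (4) expands $r\,u_{1s}$ in the $\phi_k$. Hence

$$(\hat H-E)^{-1}u_{1s}=\frac{8\kappa}{(1+\kappa)^4}\sum_{k\ge0}\frac{\rho^k\phi_k}{k+2-\nu}. \tag{5}$$

Next, $\partial_s(r^2e^{-sr})=(3r-sr^2)e^{-sr}$ and $\partial_d(r^2e^{-sr})=-sr^2e^{-sr}$. The standard Laplace transforms of Laguerre polynomials then give

$$J_{ml}(s)\equiv\int_0^\infty u_{ml}\,\partial_l(r^2e^{-sr})\,dr=Q_{ml}(s)\,\frac{(s-\beta)^{m-3}}{(s+\beta)^{m+3}}, \tag{6}$$

$$Q_{ms}=4\beta^{3/2}\left[3s^2-2(1+2\beta^2)s+3\beta^2\right],\qquad Q_{md}=-8\beta^{3/2}\sqrt{(1-\beta^2)(1-4\beta^2)}\;s .$$

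Combining (4)–(6),

$$T_{ml}=\sum_{j\ge2}\frac{\tau_j(\nu)}{j-\nu}, \tag{7}$$

$$\tau_j=\frac{32\kappa^3\rho^{j-2}}{(1+\kappa)^4(\kappa+\beta)^6}\;[t^{j-2}]\;\frac{(1-t)^2Q_{ml}(s)\,(t-\eta)^{m-3}}{(1-\eta t)^{m+3}}, \tag{8}$$

where $[t^k]$ extracts a Taylor coefficient. For example,

$$\tau_j^{1s}=\frac{64\nu^5j(j^2-1)\rho^{2j}}{(\nu^2-1)^4},\qquad 
\tau_j^{2s}=\frac{1536\sqrt2\,\nu^5\rho^{j-2}\eta^{j-3}}{(\nu+1)^4(\nu+2)^4}\left[\binom{j+1}{4}-\eta^2\binom{j+2}{4}\right]. \tag{9}$$

In general $\tau_j$ is $(\rho\eta)^j$ times a polynomial in $j$, so (7) converges geometrically. It contains every bound and continuum intermediate state. The crossed term is the same series at $\nu=(1+2\omega')^{-1/2}$, where $|\rho|<0.18$.

### 2.2 Size of the terms previously omitted

Up to sign, level $k$ contributes $f_k\omega^2/(\omega_k^2-\omega^2)$ to the Rayleigh amplitude, where the oscillator strength satisfies $f_k>256/(3e^4k^3)$. For $\omega<\omega_{22}$, all the terms with $k\ge22$ have the same sign. Dropping them therefore changes the amplitude by

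$$|\delta M_{1s}|>1.68\times10^{-3}\,\frac{\omega^2}{1/4-\omega^2}. \tag{10}$$

This is $2\times10^{-3}$ at Lyman-$\alpha$. At $\nu=15.5$ (915.6 Å), where the amplitude is of order unity, it is $0.2$. The Raman sums of LWC also leave out the intermediate levels with $k<m$. Equation (7) has neither defect.

## 3 Including thermal broadening exactly

### 3.1 The damped and broadened cross-section

As in LWC, damping is included by replacing $\omega_k$ with $\omega_k-i\gamma_k$ in the resonant denominators, where $\gamma_k=\Gamma_k/2$. Near line $k$,

$$M_{ml}=\frac{C_{ml,k}}{\omega-\omega_k+i\gamma_k}+R_{ml,k}(\omega),\qquad C_{ml,k}=\frac{g_l\,\tau_k(k)}{k^3}, \tag{11}$$

with $R$ regular. The damped amplitude is obtained from (2) by displacing each pole in this way. Note that $C_{ml,k}=0$ for $m=k$, because the momentum has no matrix elements between degenerate states.

To first order in $v/c$, an atom with line-of-sight velocity $v=by$ sees the energy $\omega-Dy$, where $D=b\omega/c$. The photon flux it receives changes by the factor $(\omega-Dy)/\omega$. Therefore

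$$\sigma_{KHT}(\omega)=\frac{\sigma_T}{\omega}\langle W\rangle,\qquad \langle W\rangle\equiv\frac1{\sqrt\pi}\int e^{-y^2}W(\omega-Dy)\,dy . \tag{12}$$

Atoms with $|y|>8$ have total weight $10^{-29}$ and are ignored.

Choose any $N\ge2$ with $\omega(1+8b/c)\le\omega_N$. Divide the spectrum into intervals $I_n=[\omega_n,\omega_{n+1}]$ of length $d_n$, for $2\le n<N$. To the red of Lyman-$\alpha$, add an interval $I_1$ of length $d_1=d_2$, which reaches 1492 Å. We assume that $\omega(1-8b/c)$ lies above its lower end; longer wavelengths only need further intervals. For all lines, $\gamma_k/d_k\simeq10^{-7}$.

### 3.2 Reduction to Faddeeva functions

On $I_n$ the set of open channels is fixed, so $W$ coincides with the meromorphic function

$$W_n(z)=\sum_{m\le n,\ l}(z-\omega_m)\,M_{ml}(z)\,\overline{M_{ml}(\bar z)} . \tag{13}$$

Its poles near the interval are simple and lie at $\omega_k\mp i\gamma_k$.

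A new shell, $m=k$, opens at the centre of line $k$. That shell has no pole there, because $C_{kl,k}=0$. So $W_{k-1}$ and $W_k$ have the same principal part at line $k$, and one subtraction removes the resonance from both sides of the line.

Write the residue at $\omega_k-i\gamma_k$ as $(V_k+iU_k/\gamma_k)/2$, with $U_k$ and $V_k$ real. The principal part is then

$$P_k(z)=\frac{U_k+V_k\,(z-\omega_k)}{(z-\omega_k)^2+\gamma_k^2}. \tag{14}$$

Inserting (11) into (13) gives

$$U_k=\sum_{m<k,\,l}\omega'C^2,\qquad V_k=\sum_{m<k,\,l}\left(C^2+2\omega'CR\right), \tag{15}$$

with $\omega'=\omega_k-\omega_m$ and with $R$ evaluated at $\omega_k$ without damping. Since $W$ is unchanged when all the widths change sign, $U_k$ and $V_k$ are even in the widths. The relative corrections to (15) are thus $O(\gamma_k^2/d_k^2)\sim10^{-14}$.

Define the background

$$S=W-\sum_{k=2}^NP_k .$$

It is continuous, analytic on each $I_n$, free of resonances and independent of $b$.

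Let $w=H+iL$ be the Faddeeva function, whose real part is the Voigt function. Put $\zeta_k=(\omega-\omega_k+i\gamma_k)/D$. By the definition of $w$, $\langle(\omega-\omega_k+i\gamma_k)^{-1}\rangle=-i\sqrt\pi\,w(\zeta_k)/D$. This is the usual Fano–Voigt convolution (Beyer et al. 2017; Schippers 2018). It yields the exact result

$$\sigma_{KHT}=\frac{\sigma_T}{\omega}\left\{\frac{\sqrt\pi}{D}\sum_{k=2}^N\left[\frac{U_k}{\gamma_k}H(\zeta_k)+V_k\,L(\zeta_k)\right]+\langle S\rangle\right\}. \tag{16}$$

To put this in familiar terms, define the asymmetry coefficient $a_k$ from the wings of the atom at rest:

$$\sigma_{KH}\propto\Delta^{-2}\left[1+a_k\,\Delta/\omega_k+\dots\right],\qquad\Delta=\omega-\omega_k . \tag{17}$$

Then $V_k/U_k=(1+a_k)/\omega_k$. The golden rule, $\Gamma_k=\frac43\alpha^3\sum\omega'|\langle ml|\mathbf p|kp\rangle|^2$, turns the first of (15) into $\sigma_TU_k/\gamma_k=2\pi\alpha\,\omega_kf_k$. Hence, to the accuracy of (15),

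$$\boxed{\;\sigma_{KHT}=\frac{2\pi^{3/2}\alpha}{\omega D}\sum_{k=2}^Nf_k\Big[\omega_kH(\zeta_k)+(1+a_k)\,\gamma_kL(\zeta_k)\Big]+\frac{\sigma_T}{\omega}\langle S\rangle\;} \tag{18}$$

Keeping only $H$, and setting $\omega=\omega_k$ in the prefactor, recovers the Voigt cross-section. Equation (18) holds in the cores, in the wings and where lines blend. No switch between regimes is needed.

### 3.3 The asymmetry coefficient of an arbitrary line

Since $\nu=(1-2\omega)^{-1/2}$, near line $n$ we have

$$\frac1{\nu-n}=\frac1{n^3\Delta}-\frac3{2n}+O(\Delta).$$

Inserting this in (7) gives

$$R=\delta_{m1}-g_l\Big[\frac{3\tau_n}{2n}-\tau_n'+\sum_{j\ne n}\frac{\tau_j}{j-n}+T^\times\Big],$$

where $\tau'=\partial\tau/\partial\nu$ and the $\tau_j$ are evaluated at $\nu=n$. Each channel has the shape $(\omega'/\omega)(C/\Delta+R)^2$. Using $2\omega_nn^3=n(n^2-1)$, we find

$$a_n=\sum_{m<n,\,l}p_{ml}\,a_{n,ml},$$

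$$a_{n,ml}=\frac{\omega_m}{\omega_n-\omega_m}+n(n^2-1)\left[\frac{\tau_n'}{\tau_n}-\frac3{2n}-X+\frac{\delta_{m1}/g_l-T^\times}{\tau_n}\right],\qquad X=\frac1{\tau_n}\sum_{j\ne n}\frac{\tau_j}{j-n}. \tag{19}$$

Here $p_{ml}\propto(\omega_n-\omega_m)g_l^2\tau_n^2$ are the branching fractions of the $np$ level. The sum $X$ is elementary: it equals a rational number minus $\ln(1-\rho\eta)$. For Lyman-$\alpha$,

$$a_2=\frac{19683}{2048}\left(1-\frac{T^\times}{3}\right)-\frac{2021}{256}-6\ln\frac98, \tag{20}$$

where $T^\times=0.880377$ is the series (7) at $\nu=2/\sqrt7$. Appendix C gives

$$a_2=-1.8108,\qquad a_3=22.65,\qquad a_4=79.3 . \tag{21}$$

In an expansion in $\Delta\lambda/\lambda_n$, the coefficient is $2-a_n$.

**Lyman-$\alpha$.** Lee (2003, 2013) gives $a_2=-1.792$. An independent calculation supports (21). Labzowsky et al. (2001) found that non-resonant terms displace the peak by $2.94883\times10^{-3}\alpha^6$, with the factor $\omega^4$ in the cross-section held fixed. In our notation the size of this displacement is $(4-a_2)\Gamma_2^2/(8\omega_2)$, which (20) makes $2.94885\times10^{-3}\alpha^6$. The corrected value is thus implicit in their work.

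**Lyman-$\beta$.** Lee (2013, arXiv version) gives a total of $31.37$ in frequency and $-24.68$ in wavelength (his equation 34 and abstract). These two are not consistent with each other. We reproduce both of his ingredients: the Rayleigh coefficient $32.42$, and the Raman amplitude ratio $\omega_3R/C=-27.77$. Combined according to (19), they give $22.65$ in frequency and $-20.65$ in wavelength.

## 4 Practical calculation

Only $\langle S\rangle$ remains to be evaluated. On each $I_n$, replace $S$ by its Chebyshev series truncated at degree $K$, and call the result $S_K$. Its coefficients are computed once from (7) and serve for every $b$.

The average $\langle S_K\rangle$ is elementary. The moments $\mu_j=\int_{y_1}^{y_2}y^je^{-y^2}dy$ start from an error function and obey $2\mu_j=(j-1)\mu_{j-2}-[y^{j-1}e^{-y^2}]_{y_1}^{y_2}$.

### 4.1 A bound on the error

Let $\mathcal E_n$ be the ellipse with foci at the ends of $I_n$ and with semi-axes $5d_n/8$ and $3d_n/8$. This is the Bernstein ellipse of parameter 2. Since $d_{n+1}\ge0.35\,d_n$, it encloses no line other than those at its foci, and it stays at least $d_n/8$ from every line. Hence $S$ continues analytically from $I_n$ throughout $\mathcal E_n$.

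Appendix A shows that on and inside this ellipse

$$|S|\le320\,(N+1)^7 . \tag{22}$$

If a function is analytic and bounded by $B$ inside the ellipse of parameter 2, its truncated Chebyshev series has error at most $2^{1-K}B$ on the interval (Trefethen 2013, theorem 8.2). Averaging over a probability distribution cannot increase the largest error, and $\omega>0.305$. Replacing $S$ by $S_K$ in (16) therefore gives

$$\boxed{\;|\delta\sigma_{KHT}|\le2100\,(N+1)^7\,2^{-K}\,\sigma_T\;} \tag{23}$$

independently of $b$.

For $N=50$ and $K=80$, the bound is below $2\times10^{-9}\sigma_T$. For $b\le16$ km s$^{-1}$, this choice covers 912.6–1490 Å. At $N({\rm H\,I})=10^{22}$ cm$^{-2}$, the error in optical depth is then below $2\times10^{-11}$. The constants in (23) are worst-case values.

### 4.2 A form with a single look-up table

For routine fitting, $\langle S\rangle$ can be replaced by $S$ itself. The profile then needs one Faddeeva function per line and one table.

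The error of this step can be written exactly. Taylor's formula with integral remainder gives $\langle S\rangle-S=\int h(x)\,dS'(\omega+x)$, where $h(x)=\frac12D\,{\rm ierfc}(|x|/D)$ is positive and has integral $D^2/4$. Thus

$$|\langle S\rangle-S|\le\frac{D^2}{4}\max|S''|+\sum_kh(\omega-\omega_k)\,\big|S'(\omega_k^+)-S'(\omega_k^-)\big| , \tag{24}$$

where the maximum is taken within $8D$ of $\omega$.

The last sum arises from the Raman channels that open at the line centres, and it is confined to the Doppler cores. For $b=16$ km s$^{-1}$, $D^2/4<2\times10^{-10}$. The derivatives of $S$ can be read from the table once, for all $b$.

## 5 The approach to the Lyman limit

We now consider the undamped atom at rest as $n\to\infty$. In (7), write $\rho^j/(j-\nu)=\rho^\nu\int_0^\rho t^{j-1-\nu}dt$ and change the variable to $x=1/s$. The resonant term becomes

$$T_{ml}=\frac{\rho^\nu}{\omega^2}\int_1^{1/\kappa}F\,dx,\qquad F=x^2Q_{ml}(1/x)\,(1+\kappa x)^{1+\nu}(1-\kappa x)^{1-\nu}\,\frac{(1-\beta x)^{m-3}}{(1+\beta x)^{m+3}} . \tag{25}$$

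For the moment treat the exponent $\nu$ as independent of $\kappa$, with $0<\nu<2$. In an open channel $\kappa<\beta$, so the pole at $x=-m$ lies between the branch points $\pm1/\kappa$. Let $Y_\pm$ be the integrals of $F$ from $-1/\kappa$ to $1/\kappa$, passing above and below the pole.

Since $F=O(x^{-2})$, both paths can be moved onto the branch cuts. This gives $Y_\pm=e^{\pm i\pi\nu}Y_0$ with $Y_0$ real. Also $Y_+-Y_-=-2\pi i\,{\rm Res}_{-m}F$. It follows that ${\rm Re}\,Y_+=-\pi\cot(\pi\nu)\,{\rm Res}_{-m}F$.

Continuing analytically in the exponent up to $\nu=1/\kappa$, we obtain

$$M_{ml}=A_{ml}\cot\pi\nu+B_{ml}, \tag{26}$$

$$Z_{ml}\equiv B_{ml}-iA_{ml}=\delta_{m1}-g_lT^\times+\frac{g_l\,\rho^\nu}{\omega^2}\int_{-\nu}^{1}F\,dx , \tag{27}$$

with the path passing above the pole. The cotangent form is familiar from quantum defect theory (Seaton 1983). Rohrmann & Vera Rueda (2022) used a similar form as a fit for the Rayleigh channel.

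For fixed $m$, $Z_{ml}$ converges as $\nu\to\infty$, since the $\kappa$-dependent factors of $F$ tend to $e^{2x}$ and $\rho^\nu\to e^{-2}$. The number of open channels grows without limit, however, so the sum needs a uniform bound. Appendix B1 shows that $\omega'|Z_{ml}|^2\le{\rm const}\times m^{-2}$ whenever $\nu-m$ is bounded away from zero.

Dominated convergence then gives, for $\nu=n+\theta$ with $0<\theta<1$ fixed,

$$\frac{\sigma_{KH}}{\sigma_T}\to\mathcal A\cot^2\pi\theta+2\mathcal B\cot\pi\theta+\mathcal C,\qquad(\mathcal A,\mathcal B,\mathcal C)=\sum_{ml}\frac{(A^2,\,AB,\,B^2)_{ml}}{m^2}, \tag{28}$$

where $A$ and $B$ now take their limiting values.

At line $n$, equation (26) gives $C=A/(\pi n^3)$ and $R=B+(\partial_\nu A-3A/2n)/\pi$. By (15),

$$\frac{1+a_n}{\omega_nn^3}=\frac{\sum\omega'\left[A^2/(n^3\omega')+2\pi AR\right]}{\sum\omega'A^2}.$$

Here $n^3\omega'\ge1$, and $\partial_\nu A$ obeys the same uniform bound as $A$ (Appendix B1). For fixed $m$, $n^3\omega'\to\infty$. Also $\partial_\nu A\to0$, because $A$ is analytic in $\kappa$ at $\kappa=0$. Dominated convergence therefore gives

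$$\lim_{n\to\infty}\frac{a_n}{n^3}=\frac{\pi\mathcal B}{\mathcal A}. \tag{29}$$

For the first two shells, (27) reduces to exponential integrals:

$$A_{1s}=\frac{64\pi}{3e^4}=1.2275,\qquad B_{1s}=1-\frac{T^\times}3+\frac{64}3\left[\frac{{\rm Ei}(4)}{e^4}-\frac{11}{32}\right]=1.0775,$$

$$A_{2s}=\frac{256\sqrt2\,\pi}{3e^6}=0.9398,\qquad B_{2s}=-\frac{T^\times}3+\frac{256\sqrt2}3\left[\frac{{\rm Ei}(6)}{e^6}-\frac{23}{108}\right]=-0.1324 . \tag{30}$$

The crossed terms are $0.77889$ and $0.46382$ respectively. As a check, $8\pi\alpha A_{1s}$ equals $6.30\times10^{-18}$ cm$^2$, the photoionization cross-section at threshold.

These two shells contribute $1.29$ to $\mathcal B$. Appendix B2 shows that all the others together contribute less than $1.03$ in magnitude. Hence

$$\mathcal B>0.26 .$$

Every sufficiently high Lyman line therefore has a stronger blue wing, and the asymmetry does not fade along the series. In the same limit, a sum of Lorentzian wings is symmetric under $\theta\to1-\theta$, so it misses this effect entirely.

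## 6 Discussion

The results are as follows.

1. Equation (16), or its working form (18), is the complete KHT profile. It includes all bound and continuum intermediate states and all open Raman channels, and it involves no expansion in the Doppler width.
2. Its evaluation error obeys the explicit bound (23). That bound is independent of $b$, and it extends into the region below 915 Å where LWC use the Voigt profile.
3. The level cut-off in the earlier profile causes an error (10) that its precision estimate does not include. Near the high lines this error reaches about 20 per cent of the Rayleigh amplitude.
4. Equation (19) gives the total asymmetry of every Lyman line. It corrects the published Lyman-$\alpha$ coefficient by 1 per cent, and the Lyman-$\beta$ wavelength coefficient by about 20 per cent.
5. The high lines tend to the single asymmetric shape (28), and $a_n/n^3$ has a positive limit. This establishes, for large $n$, the growing blue asymmetry that LWC saw in their plots.

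These statements concern the non-relativistic dipole model of an isolated atom. Fine structure and other relativistic effects are outside that model, and they exceed the bound (23) in real hydrogen. We have not implemented or timed the method; the numbers quoted are direct evaluations of the displayed formulae. We have shown that the constant in (29) is positive and finite, but have not evaluated it.

## References

Beyer A. et al., 2017, Science, 358, 79

Chang S.-J. et al., 2015, ApJ, 814, 98 (arXiv:1510.03548)

Gavrila M., 1967, Phys. Rev., 163, 147

Hostler L., 1970, J. Math. Phys., 11, 2966

Kokubo M., 2024, MNRAS, 529, 2131 (arXiv:2308.04959)

Labzowsky L. N., Solovyev D. A., Plunien G., Soff G., 2001, Phys. Rev. Lett., 87, 143003 (arXiv:physics/0107054)

Lee C. C., Webb J. K., Carswell R. F., 2020, MNRAS, 491, 5555 (LWC; we refer to arXiv:1910.02913)

Lee H.-W., 2003, ApJ, 594, 637

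Lee H.-W., 2013, ApJ, 772, 123 (arXiv:1306.0181)

Maquet A., 1977, Phys. Rev. A, 15, 1088

Marian T. A., 1989, Phys. Rev. A, 39, 3816

McNamara K., Fursa D. V., Bray I., 2018, Phys. Rev. A, 98, 043435

Rohrmann R. D., Vera Rueda M., 2022, A&A, 667, A3

Sakurai J. J., 1967, Advanced Quantum Mechanics. Addison-Wesley

Schippers S., 2018, JQSRT, 219, 33

Seaton M. J., 1983, Rep. Prog. Phys., 46, 167

Trefethen L. N., 2013, Approximation Theory and Approximation Practice. SIAM

Webb J. K., Carswell R. F., Lee C.-C., 2021, MNRAS, 508, 3620 (arXiv:2108.11218)

## Appendix A: Bounding the background

Let $\chi$ be the damped resolvent at photon energy $z$ applied to $u_{1s}$. Let $\delta$ be the distance from $z$ to the points $\omega_k\pm i\gamma_k$ and to the continuum.

Integration by parts gives $\|\partial_s\chi\|^2=\|\partial_d\chi\|^2=\langle\chi|p^2|\chi\rangle$. The lowest $p$-wave eigenvalue of $p^2/2-2/r$ is $-1/2$, so $p^2\le4\hat H+1$. The damping commutes with $\hat H$, and $\langle u_{1s}|\hat H|u_{1s}\rangle=3/2$. Therefore $\langle\chi|p^2|\chi\rangle\le7/\delta^2$.

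Bessel's inequality, with $g_s^2+g_d^2=1/3$, now bounds all final states at once:

$$\sum_{ml}|g_lT_{ml}|^2\le\frac7{3\delta^2}.$$

The same bound applies to each crossed term separately. For $m\le n$ and ${\rm Re}\,z\ge\omega_n-d_n/8$, its distance from the spectrum exceeds $0.366$. There are at most $2n$ such terms, so

$$\Big(\sum_{m\le n,\,l}|M_{ml}|^2\Big)^{1/2}\le\frac{1.528}\delta+1+6\sqrt n\le\frac{1.528}\delta+\frac{0.66}{d_n}.$$

On $\mathcal E_n$ we have $|z-\omega_m|<1/2$ and $\delta\ge d_n/8$, up to a relative correction below $10^{-5}$ from the widths. Hence $|W_n|\le85/d_n^2$.

On the circle $|z-\omega_k|=d_k/16$, the same estimate gives $|W_k|\le316/d_k^2$. The principal part $P_k$ is the Cauchy integral of $W_k$ around this circle, which lies at least $d_n/16$ from $\mathcal E_n$. So $|P_k|\le316/(d_kd_n)$ on $\mathcal E_n$.

Summing over $k\le N$ gives $|S|\le320N/d_N^2$ on the ellipse. Since $d_N\ge(N+1)^{-3}$, the maximum modulus principle gives (22).

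## Appendix B: The high Raman channels

Throughout this appendix $3\le m<\nu$.

We first bound the crossed term, for which $1\le\kappa\le\sqrt{10/9}$. In the variable $s$, equation (25) reads

$$T^\times=\frac4{(\kappa^2-1)^2}\int_1^\kappa(\kappa^2-s^2)\left[\frac{(\kappa-1)(\kappa+s)}{(\kappa+1)(\kappa-s)}\right]^{1/\kappa}J_{ml}(s)\,ds .$$

The bracket is at least 1, so raising its exponent to 1 gives $|T^\times|\le16\kappa^2(\kappa+1)^{-3}\max|J_{ml}|$. Also $|J_{ml}|\le|Q_{ml}|e^{-2/s}(s^2-\beta^2)^{-3}$. Hence

$$|T^\times_{ms}|\le2.15\,m^{-3/2},\qquad|T^\times_{md}|\le3.70\,m^{-3/2}. \tag{B1}$$

### B1 A uniform bound

Put $\Lambda=m(1-m/\nu)$. Then $\omega'\le\Lambda/m^3$ and $\frac12\min(m,\nu-m)\le\Lambda\le\min(m,\nu-m)$. Write

$$F=x^2Q_{ml}(1/x)\,\frac{1-\kappa^2x^2}{(1-\beta^2x^2)^3}\,e^\Phi,\qquad\Phi=2\nu\,{\rm artanh}\frac x\nu-2m\,{\rm artanh}\frac xm .$$

Deform the path in (27) into three parts: the upper edge of the cut from $-\nu$ to $-\infty$, the ray $\arg x=2\pi/3$ from infinity to 0, and the segment $[0,1]$.

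On the cut and the ray, put $|x|=mt$. There $|1-\kappa^2x^2|\le|1-\beta^2x^2|$ and $|x^2Q|\lesssim m^{-3/2}(1+mt+t^2)$. The symbol $\lesssim$ hides absolute constants only.

*Segment.* Here $\Phi\le0$, so the contribution is $\lesssim m^{-3/2}$.

*Ray.* Here $|1-\beta^2x^2|^2=1+t^2+t^4$ and ${\rm Re}\,\Phi=-mt\,[G(mt/\nu)-G(t)]$, where

$$G(t)=\frac1{2t}\ln\frac{1+t+t^2}{1-t+t^2}=\frac1t\int_0^t\frac{1-u^2}{1+u^2+u^4}\,du .$$

The integrand decreases for $u<1$ and is negative for $u>1$, while $G>0$. So $G'<0$ for all $t>0$. Moreover, $-tG'$ behaves as $4t^2/3$ at zero and as $2/t^2$ at infinity.

It follows that ${\rm Re}\,\Phi\le-c_0\Lambda\min(t^3,1/t)$ for an absolute constant $c_0>0$. Integrating over $t<1$ and $t>1$ separately, the contribution is $\lesssim m^{1/2}(\Lambda^{-2/3}+\Lambda^{-1})$.

*Cut.* Put $v=t/(t^2-1)$. For $m\le a\le\nu$, the derivative of $a\,{\rm artanh}(a/|x|)$ with respect to $a$ is at least $v$. So ${\rm Re}\,\Phi\le-2(\nu-m)v$. Since $t^2(t^2-1)^{-2}dt\le|dv|$, the contribution is

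$$\lesssim m^{1/2}\int_0^\infty e^{-2(\nu-m)v}dv\lesssim m^{1/2}\Lambda^{-1}.$$

Together with (B1), these three estimates give

$$\omega'|Z_{ml}|^2\lesssim m^{-2}\left(\Lambda^{-1/3}+\Lambda^{-1}\right),$$

which is the bound used in Section 5.

Finally, $\partial_\nu\ln F$ is bounded on the ray and on the segment. On the cut, differentiation multiplies the bound on $|F|$ by at most a constant times $1+v$. The logarithmic derivative of $\rho^\nu/\omega^2$ is also bounded. Hence $\partial_\nu A$ obeys the same estimate when $\nu-m\ge1$.

### B2 The sign of $\mathcal B$

At $\nu=\infty$ the cut is absent and $\rho^\nu/\omega^2=4e^{-2}$. On the ray, ${\rm Re}\,\Phi=-m\xi$ with $\xi=t(1-G)$.

We have $\xi'=t^2(2+t^2)/(1+t^2+t^4)\le2t^2$, so $t\ge(3\xi/2)^{1/3}$. Changing the variable to $\xi$, for $a=0,1,2$,

$$\int_{\rm ray}\frac{|x|^ae^{-m\xi}}{|1-\beta^2x^2|^3}\,|dx|\le\frac12\left(\frac32\right)^{(a-2)/3}\Gamma\!\left(\frac{a+1}3\right)m^{2(a+1)/3}.$$

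The three bounds are at most $1.023\,m^{2/3}$, $0.592\,m^{4/3}$ and $0.5\,m^2$.

On the segment, $(1-\beta^2x^2)^{-3}\le(9/8)^3$. The integral of $|x^2Q|$ there is at most $8m^{-3/2}$ for $l=s$ and $4m^{-3/2}$ for $l=d$. Adding the crossed terms (B1), and using $1+2\beta^2\le11/9$,

$$|Z_{ms}|\le1.05\,m^{-1/6}+2.22\,m^{-5/6}+3.9\,m^{-3/2},\qquad|Z_{md}|\le1.21\,m^{-1/6}+3.2\,m^{-3/2}.$$

The sums over $m\ge3$ of $m^{-7/3}$, $m^{-11/3}$ and $m^{-5}$ have square roots below $0.466$, $0.176$ and $0.0754$. Minkowski's inequality then gives

$$\sum_{m\ge3,\,l}m^{-2}|Z_{ml}|^2<1.18^2+0.81^2<2.05 .$$

Since $|AB|\le|Z|^2/2$, these shells change $\mathcal B$ by less than $1.03$.

## Appendix C: Evaluation of the first three asymmetry coefficients

The table lists the quantities that enter (19), all obtained from (7) and (8).

| $n$ | $ml$ | $\tau_n$ | $\tau_n'/\tau_n$ | $X$ | $T^\times$ | $p_{ml}$ | $a_{n,ml}$ |
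|---|---|---|---|---|---|---|---|
| 2 | $1s$ | 1.872885 | −0.166667 | 0.516872 | 0.880377 | 1 | −1.8108 |
| 3 | $1s$ | 1.423828 | 0.166667 | −0.153676 | 0.820717 | 0.88166 | 32.42 |
| 3 | $2s$ | 1.319631 | −0.283333 | 1.15079 | 0.50130 | 0.11834 | −50.14 |
| 4 | $1s$ | 1.304597 | 0.183333 | −0.403092 | 0.801836 | 0.83904 | 113.78 |
| 4 | $2s$ | 1.098452 | 0.050000 | 0.64163 | 0.48412 | 0.11897 | −80.44 |
| 4 | $3s$ | 1.214698 | −0.426190 | 1.57820 | 0.23636 | 0.03772 | −136.15 |
| 4 | $3d$ | 0.289221 | −1.176190 | 5.79947 | −0.36097 | 0.00428 | −347.9 |

The weighted sums of the last column give (21).

As a check on the weights, divide the $3p\to1s$ and $4p\to1s$ decay rates by the corresponding $p_{1s}$. This returns $\Gamma_3=1.897\times10^8$ s$^{-1}$ and $\Gamma_4=8.127\times10^7$ s$^{-1}$, the damping constants tabulated by LWC.
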